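\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{notn}{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Dc}{\check{D}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Exc}{Exc}
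\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fr}{Fr}

\title{Shafarevich Finiteness for Hypersurfaces\\ in Large Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be the moduli space over $\Z$ of smooth hypersurfaces of dimension $n \geq 2$ and degree $d \geq 3$, and exclude the six pairs $(n,d)$ whose period domain is Hermitian symmetric. We construct a proper closed locus $E \subset M$ with the following property. In all but finitely many characteristics, a family over a curve of genus $g$ with $s$ punctures, with non-zero Kodaira--Spencer class and not contained in $E$, has height $O(2g-2+s)$, and the number of such families is bounded in terms of $g$ and $s$. Thus the Shafarevich conjecture over function fields of large characteristic holds outside $E$ up to Frobenius twist, and it fails if $E$ is not removed. The result extends to all variations of Hodge structure with simple monodromy and level at least two, and in particular to non-Hermitian moduli of Calabi--Yau threefolds.
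\end{abstract}

\tableofcontents

\section{Introduction}

The Shafarevich problem over function fields asks which smooth families of varieties of a given type can exist over a fixed curve $B$. For families of curves over $\C$, Parshin \cite{Par68} and Arakelov \cite{Ara71} showed that only finitely many are non-isotrivial. The argument has two halves. One first bounds the height of a family by a multiple of $2g-2+s$, where $B$ has genus $g$ and $s$ punctures; an estimate of this shape is called an \emph{Arakelov inequality}. One then shows that the families do not deform. Over $\C$ the first half is available whenever the moduli space has a quasi-finite period map \cite{Fal83, Pet00}. The second half is false in general, but for moduli spaces such as that of hypersurfaces it holds away from special loci \cite{ELT24, CHSZ24}.

In characteristic $p$ every family has Frobenius twists, whose heights grow, so one restricts to families with non-zero Kodaira--Spencer class. With this restriction Szpiro \cite{Szp79} extended the theory to semistable families of curves. In higher dimension both halves break down. Moret-Bailly \cite{MB81} constructed non-isotrivial abelian surfaces over $\PP^1$, and Cheng \cite{Che26} has found abelian schemes over a fixed curve with non-zero Kodaira--Spencer class, full symplectic monodromy and unbounded height.

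The positive results concern special kinds of moduli. Lu, Sheng and Zuo \cite{LSZ09} treat abelian schemes under a lifting hypothesis. Bakker, Shankar and Tsimerman \cite{BST25} prove boundedness up to $p$-power isogeny for abelian schemes, and up to $p$-Hecke correspondences for generically ordinary curves in a Shimura variety when $p$ is large. Cheng \cite{Che26} deduces finiteness up to Frobenius twist for generically ordinary or almost ordinary abelian schemes with endomorphism ring $\Z$. Baudin, Patakfalvi and Zhang \cite{BPZ26} prove isotriviality of $K$-trivial families over certain projective bases, under a condition on Witt vector cohomology. For hypersurfaces of higher dimension and degree, where there are no isogenies to work with, we know of no previous boundedness or finiteness theorem in positive characteristic.

In this paper we prove such a theorem in all large characteristics. We assume nothing about ordinarity, liftability or the monodromy of the individual family, and the excluded characteristics do not depend on $B$. The statement does not follow formally from its complex counterpart, since the curves in question need not lift and their degrees are not bounded in advance. What we reduce modulo $p$ is instead a finite list of differential identities, which take the place of the curvature estimates used over $\C$.

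\subsection{The Hypersurface Setting}

We begin with the case which is simplest to state.

\begin{notn}
A \emph{curve of type $(g,s)$} over a perfect field is the complement $B$ of $s$ geometric points in a smooth projective geometrically connected curve $\ol{B}$ of genus $g$. We set $\chi(B) = 2g-2+s$. The \emph{degree} $\deg f$ of a morphism $f$ from $B$ to a subscheme of a projective space is the degree of the pullback of $\OO(1)$ to $\ol{B}$. We call $f$ \emph{separable} if its differential is not identically zero.
\end{notn}

Let $\cM$ be the moduli stack over $\Z$ of smooth hypersurfaces of degree $d$ in $\PP^{n+1}$. Its coarse space $M$ is affine, and we fix an embedding of $M$ into an affine space over $\Z$, and hence into a projective space.

\begin{defn}
A \emph{family} over $B$ is an object $X$ of $\cM(B)$. Its \emph{height} $h(X)$ is the degree of the induced map $B \to M$, and $X$ is \emph{isotrivial} if $h(X) = 0$. Its \emph{Kodaira--Spencer class} is the differential of the classifying map $B \to \cM$.
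\end{defn}

\begin{thm}
\label{hypthm}
Suppose that $\lfloor n/2 \rfloor (d-2) \geq 3$. Then there exist an integer $N \geq 1$, a constant $c$, a function $\nu(g,s)$, and a closed subset $E \subset M_{\Z[1/N]}$ containing no fibre of $M$, with the following property. Let $k$ be an algebraically closed or finite field in which $N \neq 0$, and let $B$ be a curve of type $(g,s)$ over $k$. Consider the families $X$ over $B$ with non-zero Kodaira--Spencer class which are not contained in $E$. Then
\begin{itemize}
\item[(i)] each of them satisfies $h(X) \leq c\,(2g-2+s)$; and
\item[(ii)] up to isomorphism there are at most $\nu(g,s)$ of them.
\end{itemize}
Moreover, each irreducible component of $E_{\C}$ has positive dimension and has smaller algebraic monodromy group than $M_{\C}$.
\end{thm}

Among the pairs with $n \geq 2$ and $d \geq 3$, the hypothesis excludes only
\[ (n,d) = (2,3),\ (2,4),\ (3,3),\ (3,4),\ (4,3),\ (5,3) . \]
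Write $X^{(p^e)}$ for the pullback of $X$ along the $e$'th power of the absolute Frobenius of $B$.

\begin{cor}
\label{frobcor}
In the situation of Theorem \ref{hypthm}, suppose that $k$ has characteristic $p$. Then there is a list of at most $\nu(g,s)$ families $X_i$ over $B$ such that every non-isotrivial family over $B$ not contained in $E$ is isomorphic to $X_i^{(p^e)}$ for some $i$ and some $e \geq 0$. If $\chi(B) \leq 0$, the list is empty.
\end{cor}

Let us explain why $E$ cannot be taken to be empty. Choose a pencil $F_u$ of forms of degree $d$ with varying moduli, in two variables if $d \geq 4$ and in three if $d = 3$. Let $p$ be large, and let $B \subset \mathbb{A}^1_{\mathbb{F}_p}$ be a dense open set over which $F_u$ is non-singular and $\partial F_u/\partial u$ is not in its Jacobian ideal. The hypersurfaces
\[ F_u(x) + F_v(y) + z_1^d + \cdots + z_l^d = 0 \]
define an unramified map $B \times B \to \cM$, because the Jacobian ring of the sum is the tensor product of the Jacobian rings of its terms. Restricting to the curves $v = u^{p^e}$ gives infinitely many families over $B$ with non-zero Kodaira--Spencer class. So $E$ has to contain the image of this surface.

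\subsection{The Hodge-Theoretic Setting}

Theorem \ref{hypthm} is a case of a statement about arbitrary variations of Hodge structure. To formulate it we give a name to the property of satisfying an Arakelov inequality in almost all characteristics.

\begin{defn}
\label{pairdef}
Let $S \subset \PP^m_{\C}$ be a reduced quasi-projective scheme and $Z \subset S$ a closed subset. We call $(S,Z)$ an \emph{Arakelov pair} if there exist a finitely generated subring $R \subset \C$, models $\cZ \subset \cS \subset \PP^m_R$ of $Z$ and $S$, and a constant $c > 0$, such that
\begin{equation}
\label{arak}
\deg f \leq c\,\chi(B)
\end{equation}
for every homomorphism from $R$ to an algebraically closed field $k$, every curve $B$ over $k$, and every separable morphism $f : B \to \cS_k$ whose image is not contained in $\cZ_k$.
\end{defn}

We will see in \S\ref{excsec} that the embedding plays no role, and that there is a smallest $Z$ for which $(S,Z)$ is an Arakelov pair. We denote it by $\Exc(S)$.

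Suppose now that $S$ is smooth and connected, and carries a polarizable integral variation of pure Hodge structure $\V$. The \emph{algebraic monodromy group} $\HH$ is the identity component of the Zariski closure of the monodromy group of $\V$. For an irreducible subvariety $Z \subset S$ we write $\HH_Z$ for the same group formed on a resolution of $Z$. By the theorem of Deligne and Andr\'e \cite{And92}, $\HH$ is a semisimple normal $\Q$-subgroup of the generic Mumford--Tate group. Its complex Lie algebra $\h$ therefore underlies a variation of weight zero, and at each point we have a Hodge decomposition $\h = \bigoplus_i \h^i$, where $\h^i$ has type $(i,-i)$.

\begin{defn}
The \emph{level} of $\V$ is the largest $i$ for which $\h^i \neq 0$.
\end{defn}

\begin{thm}
\label{mainthm}
Suppose that the period map of $\V$ is generically immersive, that the adjoint group of $\HH$ is $\Q$-simple, and that $\V$ has level at least two. Then $\Exc(S) \neq S$.

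If in addition the period map has discrete fibres, then each irreducible component $Z$ of $\Exc(S)$ has positive dimension, and either the adjoint group of $\HH_Z$ is not $\Q$-simple or $\V$ has level one on $Z$.
\end{thm}

Thus for large $p$ any failure of the inequality in characteristic $p$ takes place inside the reduction of finitely many subvarieties on which the monodromy drops in characteristic zero. Since we control all large characteristics at once, rigidity is a formal consequence.

\begin{thm}
\label{finthm}
Let $(S,Z)$ be an Arakelov pair, with $R$, $\cS$ and $\cZ$ as in Definition \ref{pairdef}. Then there is a function $\nu(g,s)$ such that, for every $R \to k$ with $k$ algebraically closed and every curve $B$ of type $(g,s)$ over $k$, at most $\nu(g,s)$ separable morphisms $B \to \cS_k$ have image not contained in $\cZ_k$.
\end{thm}

\begin{cor}
\label{cycor}
Let $S$ be the base of a smooth projective family of Calabi--Yau threefolds whose Kodaira--Spencer map is generically an isomorphism, and let $\V$ be given by the third cohomology. Then $\Exc(S) \neq S$ unless $\V$ has level one.
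\end{cor}

\begin{rem}
Neither hypothesis on the monodromy in Theorem \ref{mainthm} can be dropped. By Theorem \ref{finthm} with $k = \C$, the set $\Exc(S)$ contains the image of any generically finite map from a product of two curves. Hence $\Exc(S) = S$ when $S$ is a product of positive-dimensional varieties, whatever the level. The same holds for a Siegel modular variety of genus at least two, which has simple monodromy and level one, since Hecke translates of a product of modular curves are dense in it.
\end{rem}

\begin{rem}
Our proof gives no explicit value for $N$ or $c$. It says nothing about the primes dividing $N$, nor about the six excluded pairs.
\end{rem}

The proof of Theorem \ref{mainthm} runs as follows. We measure heights using the line bundle $L = \det F^2\h$, which sits inside an exterior power of $\h$. Along a curve, we differentiate a section of $L$ repeatedly and evaluate an $\HH$-invariant form on the derivatives. If the result is non-zero, it bounds the degree of $L$, in any characteristic. If all such expressions vanish along a complex germ, the Hilbert--Mumford criterion places its periods in an ``unstable'' Schubert variety. Our choice of $L$ ensures that Griffiths transversality makes the resulting intersection atypical, and the Ax--Schanuel theorem then shows that no such germ passes through a very general point.

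The passage from the Ax--Schanuel theorem to a condition on jets of bounded order, which survives reduction modulo almost all primes, is due to Urbanik \cite[Prop.~5.8]{Urb22a}. He applies it in \cite{Urb22b} to the Schubert varieties defined by the conjugate filtration. Proposition \ref{jetprop} below is a variant of his result, which we prove in full. That transversality forces atypical intersections is the theme of Baldi, Klingler and Ullmo \cite{BKU24}, and Lemma \ref{excesslem} extends the classical codimension estimate for Hodge loci \cite[\S5.3]{Voi03}. Lawrence and Venkatesh \cite{LV20} apply Ax--Schanuel to Schubert conditions of a similar kind, in proving that hypersurfaces with good reduction are not Zariski dense over $\Q$. The use of semistability and of Wronskians is familiar from the subspace theorem \cite{FW94, Wan04}.

\section{A Criterion for Arakelov Inequalities}

\subsection{Additional Setup}

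\subsubsection{Exceptional Loci}
\label{excsec}

We first record the formal properties of Definition \ref{pairdef}. The inequality (\ref{arak}) persists when $R$ is enlarged, and any finite amount of complex algebraic data is defined over a suitable $R$. We will enlarge $R$ without comment. Note that (\ref{arak}) forces $\chi(B) > 0$, so we may also increase $c$.

Let $\pi : \cS' \to \cS$ be a morphism between locally closed subschemes of projective spaces over $R$. There is a constant $c_\pi$ such that
\begin{equation}
\label{degcomp}
\deg(\pi \circ f) \leq c_\pi \deg f
\end{equation}
for all curves $f : B \to \cS'_k$. Indeed, $\cS'$ is covered by finitely many open sets on each of which $\pi$ is given by homogeneous polynomials, and we may take for $c_\pi$ the largest of their degrees. In particular, Definition \ref{pairdef} is independent of the embedding.

\begin{lem}
\label{formallem}
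\begin{itemize}
\item[(i)] There is a smallest closed subset $\Exc(S)$ such that $(S,\Exc(S))$ is an Arakelov pair.
\item[(ii)] Each irreducible component $Z$ of $\Exc(S)$ satisfies $\Exc(Z) = Z$. In particular $\dim Z > 0$.
\item[(iii)] Let $\pi : S' \to S$ be a surjection of irreducible varieties which is either finite \'etale, or projective and birational. If $\Exc(S') \neq S'$, then $\Exc(S) \neq S$.
\item[(iv)] Suppose that $S = \cS_{\C}$, with $\cS$ quasi-projective over $\Z[1/N]$. Then $\Exc(S)$ is defined over $\Q$. If $\cZ$ is its closure in $\cS$, then after replacing $N$ with a multiple, (\ref{arak}) holds with $R = \Z[1/N]$.
\end{itemize}
\end{lem}

\begin{proof}
The pair $(S,S)$ is an Arakelov pair. If $(S,Z_1)$ and $(S,Z_2)$ are Arakelov pairs, then so is $(S,Z_1 \cap Z_2)$. This gives (i), since $S$ is Noetherian.

For (ii), let $Z'$ be the union of the other components. A curve which is not contained in the model of $\Exc(Z) \cup Z'$ either is not contained in the model of $\Exc(S)$, or lies in that of $Z$ but not in that of $\Exc(Z)$. In both cases (\ref{arak}) holds if the curve is separable. Hence $(S,\Exc(Z) \cup Z')$ is an Arakelov pair, and minimality gives $\Exc(Z) = Z$. A point receives no separable morphism, so its exceptional locus is empty.

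For (iii), let $Z$ be the image of $\Exc(S')$, together with the locus over which $\pi$ is not an isomorphism in the birational case. Let $f : B \to \cS_k$ be separable and not contained in $\cZ_k$. In the birational case $f$ lifts to $\cS'_k$ by properness, and we apply (\ref{degcomp}). In the \'etale case, invert $(\deg \pi)!$ in $R$. A connected component $B'$ of $B \times_{\cS} \cS'$ is then an \'etale cover of $B$, of some degree $e$, which is tame at the punctures. Thus $\chi(B') = e\,\chi(B)$. The map $f' : B' \to \cS'_k$ is separable, so
\begin{equation}
\label{tame}
e \deg f = \deg(\pi \circ f') \leq c_\pi \deg f' \leq c_\pi\, c\, e\, \chi(B) .
\end{equation}

For (iv), an automorphism of $\C$ carries Arakelov pairs to Arakelov pairs. So $\Exc(S)$ is stable under all such automorphisms, and is defined over $\Q$. Now (\ref{arak}) holds for the base change of $(\cS,\cZ)$ to some $R$. As $R$ is finitely generated, it admits a homomorphism to every algebraically closed field, outside of finitely many positive characteristics.
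\end{proof}

\subsubsection{Hodge Bundles over $S$}
\label{hodgesec}

From now until the end of \S\ref{jetsec} we assume the hypotheses of the first part of Theorem \ref{mainthm}. By Lemma \ref{formallem}(iii) we may pass to a finite \'etale cover, and so assume that the monodromy group is neat and contained in $\HH(\Q)$. Choose a smooth projective compactification $\ol{S}$ whose boundary $\Delta$ is a simple normal crossing divisor. The local monodromies along $\Delta$ are then unipotent.

Let $\rho$ be the rank of $F^2\h$, which is positive by the hypothesis on the level, and set
\[ \Lambda = \textstyle\bigwedge^{\rho} \h , \qquad L = \bigwedge^{\rho} F^2\h \subset \Lambda . \]
Then $\Lambda$ is a polarizable variation of Hodge structure, and the line bundle $L$ is the smallest non-zero step of its Hodge filtration. Let $\ol{\Lambda}$ be Deligne's canonical extension \cite{Del70}. This is an algebraic vector bundle on $\ol{S}$ with a connection $\nabla$ having logarithmic poles along $\Delta$, and $L$ extends to a subbundle $\ol{L} \subset \ol{\Lambda}$ by \cite{Sch73}. For unipotent local monodromy the canonical extension is functorial and compatible with tensor products. Hence each $\HH_{\C}$-invariant multilinear form on a fibre of $\Lambda$ defines a flat algebraic morphism
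\[ \phi : \ol{\Lambda}^{\otimes e} \to \OO_{\ol{S}} . \]
We call these morphisms, for $e \geq 1$, the \emph{invariant forms}.

Let $\Omega \subset S(\C)$ be a small ball, over which we trivialize $\V$ by flat sections. We then regard $\h$ and $\Lambda$ as fixed representations of $\HH_{\C}$. The Hodge flags define a holomorphic map $\psi : \Omega \to \Dc$, where the flag variety $\Dc$ is an orbit of $\HH(\C)$. Each $x \in \Dc$ determines a filtration $F^{\bullet}_x\h$, a line $L_x \subset \Lambda$, and a parabolic stabilizer $P_x$ with Lie algebra $F^0_x\h$. Griffiths transversality says that $\psi$ is tangent to the subspaces $F^{-1}_x\h/F^0_x\h$.

Call a point of $S(\C)$ \emph{good} if it is Hodge generic and the period map is immersive there. The points which are not good lie in a countable union of proper closed analytic subsets. So any countable intersection of dense Zariski open subsets of $S$ contains a good point.

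We use the Ax--Schanuel theorem in the following form. It is the case $V = S \times Y$ of \cite[Thm.~1.1]{BT19}, since the components of a proper weak Mumford--Tate subvariety have smaller algebraic monodromy group than $S$.

\begin{thm}[Bakker--Tsimerman]
\label{axschanuel}
Let $Y \subset \Dc$ be an irreducible closed subvariety, and let $A$ be an irreducible analytic component of $\psi^{-1}(Y)$ with $\codim_{\Omega} A < \codim_{\Dc} Y$. Then $A$ lies in an irreducible algebraic subvariety $Z \subset S$ with $\HH_Z \neq \HH$.
\end{thm}

\begin{lem}
\label{goodlem}
If the component $A$ in Theorem \ref{axschanuel} contains a good point, then $\dim A = 0$.
\end{lem}

\begin{proof}
The variety $Z$ contains a Hodge generic point, so it has the same generic Mumford--Tate group as $S$. By \cite{And92} the group $\HH_Z$ is normal in this group, and hence in $\HH$. Being a proper connected normal $\Q$-subgroup of $\HH$, it is trivial. The period map is then constant on $Z$ by the theorem of the fixed part \cite{Sch73}. As it is immersive at a point of $Z$, the variety $Z$ is a point.
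\end{proof}

\subsection{Unstable Schubert Varieties}

\begin{notn}
For a cocharacter $\lambda$ of $\HH_{\C}$, let $W_\lambda \subset \Lambda$ be the sum of the weight spaces of strictly positive weight. Let $Q_\lambda \subset \HH_{\C}$ be the parabolic subgroup whose Lie algebra is the sum of the non-negative weight spaces in $\h$. We set
\[ Y_\lambda = \{ x \in \Dc : L_x \subset W_\lambda \} . \]
\end{notn}

The group $Q_\lambda$ preserves $W_\lambda$. So $Y_\lambda$ is closed and $Q_\lambda$-stable, and by the Bruhat decomposition it is a finite union of $Q_\lambda$-orbits. None of these objects changes if $\lambda$ is conjugated by an element of $Q_\lambda$.

Fix $x \in \Dc$. Any two parabolic subgroups contain a common maximal torus, so we may choose a maximal torus $T \subset P_x \cap Q_\lambda$. After conjugating in $Q_\lambda$, we may assume that $\lambda$ takes values in $T$. The Hodge grading of $\h$ at a point of $\Omega$ is a derivation, and is therefore inner. Transporting it to $x$ and conjugating in $P_x$, we find $\mu \in \operatorname{Lie} T$ such that $F^i_x\h$ is the sum of the eigenspaces of $\operatorname{ad}\mu$ with eigenvalue at least $i$. For $i \geq 1$, let $\kappa_i$ be the number of roots $\alpha$ of $T$ with
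\[ \alpha(\mu) = -i \qquad \text{and} \qquad \langle \alpha, \lambda \rangle < 0 . \]
Comparing tangent spaces at $x$, the orbit $O = Q_\lambda \cdot x$ has codimension $\sum_{i \geq 1} \kappa_i$ in $\Dc$. The next lemma says that only $\kappa_1$ of the equations of $O$ are needed after pulling back by $\psi$.

\begin{lem}
\label{excesslem}
If $\psi(a) = x$, then $\psi^{-1}(O)$ contains a germ at $a$ of an analytic set of codimension at most $\kappa_1$.
\end{lem}

\begin{proof}
Grade $\h$ by the eigenvalues of $\operatorname{ad}\mu$, and let $\n$ be the part of negative degree. Write $\n = \n' \oplus \n''$, where $\n'$ is spanned by the root spaces with $\langle \alpha,\lambda \rangle \geq 0$ and $\n''$ by the others. Both are graded subalgebras. The map $(w,y) \mapsto \exp(w)\exp(y) \cdot x$ is a local isomorphism from $\n' \times \n''$ to $\Dc$ at the origin. So near $a$ we can write $\psi = uv \cdot x$, with $u = \exp(w)$ and $v = \exp(y)$, where $w$ and $y$ are holomorphic and vanish at $a$. Write $y = \sum_{i \geq 1} y_i$, with $y_i$ of degree $-i$. Since $u \in Q_\lambda$, the zero set of $y$ is contained in $\psi^{-1}(O)$.

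Let $A'$ be an irreducible component at $a$ of the germ $\{ y_1 = 0 \}$. It has codimension at most $\kappa_1$, and it suffices to show that $y$ vanishes on $A'$. The form $\omega = (uv)^{-1} d(uv)$ takes values in $\n$, and by transversality also in $F^{-1}_x\h$. It is therefore of pure degree $-1$. We have
\[ \Ad(v)\,\omega = u^{-1}du + dv\, v^{-1} , \]
where the two terms on the right take values in $\n'$ and $\n''$ respectively.

Suppose that $i \geq 2$ and that $y_1, \ldots, y_{i-1}$ vanish on $A'$, and restrict this equation to the smooth locus of $A'$. The left side is $\omega + [y,\omega] + \cdots$, which has no component of degree $-i$. The component of degree $-i$ of $dv\,v^{-1} = dy + \frac{1}{2}[y,dy] + \cdots$ is $dy_i$. Projecting to $\n''$ gives $dy_i = 0$. So $y_i$ is constant on $A'$, and it vanishes because $y_i(a) = 0$. The lemma follows by induction on $i$.
\end{proof}

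\begin{prop}
\label{keyprop}
For every cocharacter $\lambda$, every good point of $\psi^{-1}(Y_\lambda)$ is isolated in $\psi^{-1}(Y_\lambda)$.
\end{prop}

\begin{proof}
Let $A$ be an irreducible component of $\psi^{-1}(Y_\lambda)$ containing a good point. Since $Y_\lambda$ consists of finitely many $Q_\lambda$-orbits, there is an orbit $O \subset Y_\lambda$ with $\psi(A) \subset \ol{O}$, and we take one of minimal dimension. Then $A$ is a component of $\psi^{-1}(\ol{O})$, and a general point $a \in A$ has $x = \psi(a) \in O$ and lies on no other component of $\psi^{-1}(Y_\lambda)$. Lemma \ref{excesslem} gives $\codim_\Omega A \leq \kappa_1$.

The line $L_x$ is the exterior product of the root spaces with $\alpha(\mu) \geq 2$. As it lies in $W_\lambda$, we have
\[ \sum_{\alpha(\mu) \geq 2} \langle \alpha, \lambda \rangle > 0 . \]
So some root $\alpha$ has $\alpha(\mu) = i \geq 2$ and $\langle \alpha,\lambda \rangle > 0$. The root $-\alpha$ shows that $\kappa_i > 0$. Hence $\codim_\Omega A < \codim_{\Dc} \ol{O}$, and $A$ is a point by Lemma \ref{goodlem}.
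\end{proof}

\begin{lem}
\label{biglem}
The line bundle $\ol{L}$ is big.
\end{lem}

\begin{proof}
We first show that the map $\Omega \to \PP(\Lambda)$ given by $L$ is generically immersive. Otherwise it has a fibre of positive dimension through some good point $a$. A positive multiple of the Hodge grading at $a$ is the derivative of a cocharacter $\lambda$ of $\HH_{\C}$, and $L_{\psi(a)}$ has positive weight for $\lambda$. The fibre through $a$ then lies in $\psi^{-1}(Y_\lambda)$, contradicting Proposition \ref{keyprop}.

The rest is standard. As $L$ is the smallest step of a Hodge filtration, the Chern form of its Hodge metric is semipositive, and it is positive definite wherever the above map is immersive \cite{Gri70}. Let $\ell$ generate $\ol{L}$ near a point of $\Delta$, and let $z$ be a local equation for $\Delta$. By the norm estimates of \cite[\S5]{CKS86}, applied to $\Lambda$ and its dual, both $\|\ell\|$ and $\|\ell\|^{-1}$ are bounded by a power of $-\log|z|$. The plurisubharmonic function $-\log\|\ell\|^2$ is thus $O(\log(-\log|z|))$, and so extends plurisubharmonically across $\Delta$. Therefore $c_1(\ol{L})$ contains a closed positive current which is smooth and strictly positive on a non-empty open set. Such a line bundle is big \cite[Thm.~1.2]{Bou02}.
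\end{proof}

\subsection{Jets and Wronskians}
\label{jetsec}

We now turn Proposition \ref{keyprop} into finitely many polynomial identities. Choose a dense affine open set $U \subset S$ with \'etale coordinates $z_1, \ldots, z_b$, over which $L$ has a generator $\ell$. Let
\[ \cA = \OO(U)\big[\, z_j^{(i)} : 1 \leq j \leq b,\ i \geq 1 \,\big] \]
be the polynomial ring, and let $\cA_r$ be the subring involving only the variables with $i \leq r$. Define a derivation $\delta$ of $\cA$ by
\[ \delta (\xi) = \sum_j \frac{\partial \xi}{\partial z_j}\, z_j^{(1)} \quad (\xi \in \OO(U)), \qquad \delta \big(z_j^{(i)}\big) = z_j^{(i+1)} . \]
On $\ol{\Lambda}(U) \otimes_{\OO(U)} \cA$ define
\[ \nabla_\delta(v \otimes \xi) = \sum_j \nabla_{\partial/\partial z_j} v \otimes z_j^{(1)} \xi + v \otimes \delta(\xi) , \]
and set $\ell_i = \nabla_\delta^i \ell$. Thus $\ell_i$ is the universal formula for the $i$'th covariant derivative of $\ell$ along a parametrized curve.

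\begin{defn}
We let $I_r \subset \cA_r$ be the ideal generated by the elements $\phi(\ell_{i_1}, \ldots, \ell_{i_e})$, where $\phi$ is an invariant form of any degree $e \geq 1$ and $0 \leq i_1, \ldots, i_e \leq r$.
\end{defn}

\begin{prop}
\label{jetprop}
There exist $r \geq 1$, $q \geq 0$ and a non-zero $\theta \in \OO(U)$ such that $\theta \cdot (z_j^{(1)})^q \in I_r$ for all $j$.
\end{prop}

\begin{proof}
It suffices to treat each $j$ separately. Suppose the statement fails for $j$. Then for each $r \geq 1$, the ring $\OO(U)$ injects into the finitely generated algebra
\[ C_r = (\cA_r/I_r)\big[1/z_j^{(1)}\big] . \]
The image of $\Spec C_r$ therefore contains a dense open subset of $U$. Choose a good point $a$ lying in all of these subsets. The fibres of the $C_r$ at $a$ are non-zero rings, so their direct limit is a non-zero $\C$-algebra of countable dimension. As $\C$ is uncountable, it admits a $\C$-algebra homomorphism to $\C$. Let $a_l^{(i)}$ be the image of $z_l^{(i)}$, and let $\gamma : \Spec \C[[t]] \to U$ be the formal arc at $a$ given by
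\[ z_l \circ \gamma = z_l(a) + \sum_{i \geq 1} a_l^{(i)} \frac{t^i}{i!} . \]
The function $z_j \circ \gamma$ is non-constant, since $a_j^{(1)} \neq 0$.

Trivialize $\V$ on a ball $\Omega \subset U(\C)$ around $a$. By the chain rule, $\ell \circ \gamma = \sum_i v_i t^i/i!$, where $v_i \in \Lambda$ is the image of $\ell_i$ under our homomorphism. By construction, every invariant multilinear form vanishes on the span of the $v_i$. Choose $r$ such that $v_0, \ldots, v_r$ generate this span. By polarization, every homogeneous $\HH_{\C}$-invariant polynomial of positive degree on $\Lambda^{\oplus (r+1)}$ vanishes at $(v_0, \ldots, v_r)$. The Hilbert--Mumford criterion \cite[Thm.~2.1]{MFK94} now gives a cocharacter $\lambda$ which contracts this point to the origin. Hence $v_i \in W_\lambda$ for all $i$.

Consider the holomorphic map $\Omega \to \Lambda/W_\lambda$ induced by $\ell$. Its coordinates vanish along $\gamma$, and its zero set is $\psi^{-1}(Y_\lambda)$, in which $a$ is isolated by Proposition \ref{keyprop}. By the analytic Nullstellensatz, a power of $z_j - z_j(a)$ lies in the ideal generated by these coordinates at $a$. So $z_j \circ \gamma$ is constant, which is a contradiction.
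\end{proof}

The next lemma is valid in every characteristic.

\begin{lem}
\label{wronlem}
Let $B$ be a curve over an algebraically closed field, and let $\Omega^1_{\log}$ be the sheaf of differentials on $\ol{B}$ with at most simple poles at the punctures. Let $\mathcal{V}$ be a vector bundle on $\ol{B}$ with a connection $\nabla : \mathcal{V} \to \mathcal{V} \otimes \Omega^1_{\log}$, let $\mathcal{L} \subset \mathcal{V}$ be a line subbundle, and let $\phi : \mathcal{V}^{\otimes e} \to \OO_{\ol{B}}$ be a morphism. Suppose that
\[ \phi\big(\nabla_\partial^{i_1}\ell, \ldots, \nabla_\partial^{i_e}\ell\big) \neq 0 \]
for some rational section $\ell$ of $\mathcal{L}$, some rational vector field $\partial \neq 0$, and some $i_1, \ldots, i_e \leq r$. Then $e \deg \mathcal{L} \leq w\,\chi(B)$ for some integer $w$ with $0 \leq w \leq er$.
\end{lem}

\begin{proof}
Among all tuples $(i_1, \ldots, i_e)$ giving a non-zero value, choose one for which $w = i_1 + \cdots + i_e$ is minimal. Then $w \leq er$. For non-zero rational functions $\xi$ and $\eta$, the Leibniz rule shows that $\nabla_{\eta\partial}^i(\xi\ell) - \xi\eta^i\, \nabla_\partial^i\ell$ is a linear combination of the $\nabla_\partial^{l}\ell$ with $l < i$. By minimality of $w$, replacing $(\ell,\partial)$ with $(\xi\ell,\eta\partial)$ therefore multiplies the value of $\phi$ by $\xi^e\eta^w$. So this value defines a non-zero rational map
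\[ \mathcal{L}^{\otimes e} \otimes (\Omega^1_{\log})^{\otimes (-w)} \dashrightarrow \OO_{\ol{B}} . \]
It is regular at each point of $\ol{B}$, as one sees by taking for $\ell$ and $\partial$ local generators of $\mathcal{L}$ and of the dual of $\Omega^1_{\log}$. Since $\deg \Omega^1_{\log} = \chi(B)$, the lemma follows.
\end{proof}

\subsection{The Criterion}

We can now prove the two general theorems.

\begin{proof}[Proof of \ref{mainthm}:]
We keep the reductions and notation of \S\ref{hodgesec} and \S\ref{jetsec}, and embed $\ol{S}$ in a projective space. By Lemma \ref{biglem}, there is an integer $m_0 \geq 1$ and a non-zero section $\sigma$ of $\ol{L}^{\otimes m_0} \otimes \OO(-1)$. Take $r$, $q$ and $\theta$ from Proposition \ref{jetprop}, and write each $\theta \cdot (z_j^{(1)})^q$ as a combination of generators of $I_r$. These $b$ identities involve only finitely many invariant forms.

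Choose a finitely generated ring $R \subset \C$ over which all of the following are defined: the smooth projective variety $\ol{S}$ and its normal crossing boundary; the data $(\ol{\Lambda}, \nabla, \ol{L}, \sigma)$; the open set $U$ with its \'etale coordinates, the generator $\ell$ and the function $\theta$; and the $b$ identities, with the forms occurring in them. Let $\cS$ be the resulting model of $S$. Let $\cZ \subset \cS$ be the complement of the open subset of $U$ where $\theta \neq 0$ and $\sigma \neq 0$. Then $\cZ_{\C} \neq S$.

Let $R \to k$ be given, and let $f : B \to \cS_k$ be separable with image not contained in $\cZ_k$. Extend $f$ to a map $\ol{f}$ from $\ol{B}$ to the compactification. Only punctures of $B$ map to the boundary, so the connection on $\mathcal{V} = \ol{f}^*\ol{\Lambda}$ takes values in $\mathcal{V} \otimes \Omega^1_{\log}$. Put $\mathcal{L} = \ol{f}^*\ol{L}$. As $\ol{f}^*\sigma \neq 0$ and $f$ is non-constant,
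\begin{equation}
\label{bigineq}
0 < \deg f \leq m_0 \deg \mathcal{L} .
\end{equation}

Let $\partial$ be a non-zero $k$-derivation of $k(B)$. We extend $f^*$ to a homomorphism from the $R$-model of $\cA$ to $k(B)$ by sending $z_j^{(i)}$ to $\partial^i(f^*z_j)$. This homomorphism intertwines $\delta$ and $\partial$, so it carries $\ell_i$ to $\nabla_\partial^i(f^*\ell)$. Since $f$ is separable and the $z_j$ are \'etale coordinates, $\partial(f^*z_j) \neq 0$ for some $j$. We also have $f^*\theta \neq 0$. The $j$'th identity then shows that one of the elements $\phi(\ell_{i_1}, \ldots, \ell_{i_e})$ occurring in it has non-zero image in $k(B)$.

Lemma \ref{wronlem} now gives $e\deg\mathcal{L} \leq w\,\chi(B)$ with $0 \leq w \leq er$. By (\ref{bigineq}) we must have $\chi(B) > 0$, and then
\[ \deg f \leq m_0\, r\, \chi(B) . \]
So $(S,\cZ_{\C})$ is an Arakelov pair, and $\Exc(S) \neq S$.

For the second part, let $Z$ be a component of $\Exc(S)$. By Lemma \ref{formallem}(ii) we have $\dim Z > 0$ and $\Exc(Z) = Z$. On a resolution of $Z$ the period map is generically immersive, so the level there is at least one. If it were at least two and the adjoint group of $\HH_Z$ were $\Q$-simple, then the first part and Lemma \ref{formallem}(iii) would give $\Exc(Z) \neq Z$.
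\end{proof}

\begin{proof}[Proof of \ref{finthm}:]
Every smooth projective curve of genus $g$ over an algebraically closed field embeds in $\PP^{g+1}$ with degree $2g+1$. Using the Hilbert scheme, we obtain a family of curves of type $(g,s)$, over an $R$-scheme $\mathcal{T}$ of finite type, in which every such curve over every $k$ occurs. The maps to $\PP^m$ of degree at most $c(2g-2+s)$ from the compactified fibres form a scheme of finite type over $\mathcal{T}$. By Chevalley's theorem, those which send $B$ into $\cS$, are separable, and do not send $B$ into $\cZ$ form a constructible subset $\mathcal{H}$. By (\ref{arak}), this subset contains all the morphisms we wish to count. If the geometric fibres of $\mathcal{H} \to \mathcal{T}$ are finite, their cardinality is bounded, and we are done.

Suppose not. The set of points of $\mathcal{T}$ with infinite geometric fibre is constructible. So it contains a closed point, whose residue field is finite because $\mathcal{T}$ is of finite type over $\Z$. We thus obtain curves $B$ and $B_1$ over $k = \ol{\mathbb{F}}_p$ and a morphism
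\[ \Phi : B \times B_1 \to \cS_k \]
such that the maps $\Phi(-,y)$ are separable, are not contained in $\cZ_k$, and are not all equal.

Choose a point $(x_0,y_0)$ such that $\Phi(x_0,y_0) \notin \cZ_k$ and $\Phi(-,y_0)$ has non-zero differential at $x_0$. Choose a smooth locally closed connected curve $C \subset B \times B_1$ through this point whose projections $\pi : C \to B$ and $\pi_1 : C \to B_1$ are both \'etale there. All of this is defined over a finite field $\mathbb{F}_q$. Let $\Fr$ be the $q$-power Frobenius endomorphism of $B_1$, and for $e \geq 1$ set
\[ f_e = \Phi \circ (\pi, \Fr^e \circ\, \pi_1) : C \to \cS_k . \]
Each $f_e$ sends $(x_0,y_0)$ to $\Phi(x_0,y_0)$. Its differential there is non-zero, because $\Fr$ fixes $y_0$ and has zero differential. Hence $\deg f_e \leq c\,\chi(C)$ for all $e$.

There are only finitely many maps $C \to \PP^m$ of bounded degree defined over $\mathbb{F}_q$. So infinitely many of the $f_e$ are equal to one map $f$. The graphs of the corresponding maps $\Fr^e \circ\, \pi_1$ are distinct curves in $C \times B_1$, so their union is dense. It follows that $\Phi(\pi(x),y) = f(x)$ on all of $C \times B_1$. Since $\pi$ is dominant, $\Phi(-,y)$ is independent of $y$, which is a contradiction.
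\end{proof}

\section{Application in the Hypersurface Setting}

We now deduce Theorem \ref{hypthm}, for which we need to replace the stack $\cM$ with a scheme. By Javanpeykar and Loughran \cite[Thm.~3.2]{JL17}, there exist an integer $N$, a finite group $G$, and a $G$-torsor $\cS \to \cM_{\Z[1/N]}$ such that $\cS$ is a smooth affine scheme of finite type over $\Z[1/N]$. The induced map $\pi : \cS \to M_{\Z[1/N]}$ is finite and surjective. Let $\V$ be the variation on $\cS_{\C}$ given by the primitive middle cohomology of the universal hypersurface.

\begin{lem}
\label{hyplem}
Suppose that $\lfloor n/2 \rfloor (d-2) \geq 3$. Then on each connected component of $\cS_{\C}$ the period map of $\V$ is immersive, the adjoint group of $\HH$ is simple, and the level is at least two.
\end{lem}

\begin{proof}
We use Griffiths' description of the primitive cohomology, for which see \cite[Ch.~6]{Voi03}. Let $J$ be the Jacobian ring of a smooth hypersurface. Its Hilbert series is $(1 + t + \cdots + t^{d-2})^{n+2}$, and its top degree is $\tau = (n+2)(d-2)$. The tangent space to $\cS_{\C}$ is $J_d$, the primitive part of $H^{n-i,i}$ is $J_{(i+1)d-n-2}$, and the differential of the period map is given, up to non-zero scalars, by multiplication in $J$.

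Put $l = \lfloor n/2 \rfloor$ and $a = ld - n - 2$, so that $J_a = H^{n-l+1,\,l-1}$. If $n$ is even then $a = l(d-2) - 2 \geq 1$, and if $n$ is odd then $a = l(d-2) - 3 \geq 0$. In both cases $a + d \leq \tau/2$. By Macaulay's theorem the map $J_d \to \Hom(J_a, J_{a+d})$ is injective, so the period map is immersive. In particular the monodromy is infinite.

By \cite[\S4.4]{Del80} and \cite{Bea86}, the monodromy group of the universal hypersurface is then Zariski dense in the symplectic group of a fibre $V$ of $\V$ if $n$ is odd, and in the orthogonal group if $n$ is even. Passing to a component of $\cS_{\C}$ does not change $\HH$. If $n$ is odd, then $\h = (\operatorname{Sym}^2 V_{\C})(n)$ is simple, and $\h^3$ contains $\operatorname{Sym}^2 J_a \neq 0$. If $n$ is even, then $J_a$, $J_{a+d}$ and $J_{a+2d}$ each have dimension at least two, so $\dim V \geq 6$. Then $\h = (\bigwedge^2 V_{\C})(n)$ is simple, and $\h^2$ contains $\bigwedge^2 J_a \neq 0$.
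\end{proof}

\begin{proof}[Proof of \ref{hypthm}:]
By Lemma \ref{hyplem} and Theorem \ref{mainthm}, the set $\Exc(\cS_{\C})$ is nowhere dense in $\cS_{\C}$. Its components have positive dimension, and none of them has algebraic monodromy group $\HH$. Let $\cZ \subset \cS$ be its closure. By Lemma \ref{formallem}(iv) we may enlarge $N$ so that (\ref{arak}) holds for $(\cS,\cZ)$ over $\Z[1/N]$, and we also arrange that $|G|$ divides $N$. Set $E = \pi(\cZ)$. Since $\cZ$ is flat over $\Z[1/N]$, all fibres of $E$ have dimension less than $\dim M_{\C}$. This proves the assertions about $E$.

Suppose first that $k$ is algebraically closed. To give a family $X$ over $B$ is to give a $G$-torsor $\widetilde{B} \to B$ together with an equivariant map $\widetilde{f} : \widetilde{B} \to \cS_k$. Let $B'$ be a connected component of $\widetilde{B}$, and let $f'$ be the restriction of $\widetilde{f}$ to $B'$. The degree $e$ of $B' \to B$ divides $|G|$, so this Galois cover is tame and $\chi(B') = e\,\chi(B)$. If $X$ has non-zero Kodaira--Spencer class and is not contained in $E$, then $f'$ is separable and is not contained in $\cZ_k$. As in (\ref{tame}),
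\[ e\, h(X) = \deg(\pi \circ f') \leq c_\pi\, c\, e\, \chi(B) , \]
which proves (i).

The maximal quotient of $\pi_1(B)$ of order prime to the characteristic is topologically generated by $2g+s$ elements \cite[Exp.~XIII]{SGA1}. So there are at most $|G|^{2g+s}$ possibilities for $\widetilde{B}$. For each of them $\widetilde{f}$ is determined by $f'$, and the type of $B'$ lies in a finite set depending only on $g$, $s$ and $|G|$. Thus (ii) follows from Theorem \ref{finthm}.

If $k$ is finite, then (i) follows by extension of scalars. The automorphism group of a family over $B_{\ol{k}}$ embeds in that of its $G$-torsor, so has order at most $|G|$. Since the Galois group of $k$ is procyclic, such a family has at most $|G|$ forms over $k$. So (ii) holds after multiplying $\nu$ by $|G|$.
\end{proof}

\begin{proof}[Proof of \ref{frobcor}:]
Let $X$ be a non-isotrivial family not contained in $E$, given by a pair $(\widetilde{B},\widetilde{f})$. Suppose that its Kodaira--Spencer class vanishes. Then the pullback under $\widetilde{f}$ of every function on $\cS_{\mathbb{F}_p}$ has zero differential, and so is a $p$'th power, since $k$ is perfect. Hence $\widetilde{f}$ is the composite of the absolute Frobenius of $\widetilde{B}$ with a unique morphism $\widetilde{f}_1 : \widetilde{B} \to \cS_{\mathbb{F}_p}$, which is equivariant by uniqueness. The pair $(\widetilde{B},\widetilde{f}_1)$ defines a family $X_1$ with $X \simeq X_1^{(p)}$. This family is not contained in $E$, and $h(X) = p\,h(X_1)$. As $h(X)$ is a positive integer, after finitely many steps we reach a family with non-zero Kodaira--Spencer class, to which Theorem \ref{hypthm} applies. Its height is positive, so $\chi(B) > 0$.
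\end{proof}

\section{Application in the Calabi--Yau Setting}

For Calabi--Yau threefolds the simplicity hypothesis of Theorem \ref{mainthm} is implied by the hypothesis on the level.

\begin{proof}[Proof of \ref{cycor}:]
We may assume $\dim S > 0$. Let $V$ be the complexified fibre of $\V$ at a general point. The differential of the period map identifies the tangent space with $\Hom(H^{3,0},H^{2,1})$, so the period map is generically immersive and the level is at least one. Suppose that the level is at least two. By Theorem \ref{mainthm} it suffices to show that $\h$ is simple.

Let $V' \subset V$ be the subrepresentation of $\HH_{\C}$ generated by the line $H^{3,0}$. It is irreducible, as this line is stable under a parabolic subgroup. It contains $F^3$ at all nearby points, and differentiating shows that it contains $F^2$. Thus $V = V' + \ol{V'}$. If $V' \neq V$, this sum is direct, so that $V' = H^{3,0} \oplus H^{2,1}$ and $\ol{V'} = H^{1,2} \oplus H^{0,3}$. An element of $\h^i$ with $i \geq 2$ preserves both summands and so acts as zero, contrary to our assumption on the level. Hence $V$ is irreducible.

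Suppose that $\h = \h_1 \oplus \h_2$ with both ideals non-zero. Then $V = V_1 \otimes V_2$, where the $V_i$ are irreducible, self-dual, and of dimension at least two. Let $\mu = \mu_1 + \mu_2 \in \h$ induce the Hodge grading of $\h$. By Schur's lemma it induces the Hodge grading of $V$, up to a shift. The eigenvalues of $\mu_i$ on $V_i$ therefore differ by integers, the largest has multiplicity one, and they span intervals of lengths $w_i \geq 1$ with $w_1 + w_2 = 3$. Say $w_1 = 1$ and $w_2 = 2$. Then $\h_1$ has no component of degree at least two. By self-duality $V_1$ has dimension two, so it is symplectic and $V_2$ is orthogonal. The part of degree at least two of $\bigwedge^2 V_2 \supset \h_2$ is the second exterior power of a line, and so vanishes. This again contradicts our assumption on the level.
\end{proof}

\end{document}
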